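\documentclass[reqno,11pt]{amsart}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\GL}{\mathrm{GL}_8(\mathfrak o)}

\begin{document}

\title[Non-balanced manifolds and the $\ddb$-Lemma]{Non-balanced manifolds satisfying the $\ddb$-Lemma in low degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popovici conjectured that every compact $\ddb$-manifold carries a balanced metric. We show that this becomes false if the $\ddb$-Lemma is assumed only in the degrees where balanced metrics and their obstructions live. In every dimension $n\geq24$ we construct a compact complex manifold with no balanced metric whose Bott-Chern, Dolbeault, de Rham and Aeppli cohomologies agree in all degrees $\leq2$ and $\geq 2n-2$. The examples violate the lemma in degree $3$, so the conjecture itself remains open.
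\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$. Two of the most studied weakenings of the K\"ahler condition are the $\ddb$-Lemma and the existence of a \emph{balanced} metric, that is, a Hermitian metric $\omega$ with $d\omega^{n-1}=0$. Popovici \cite[\S6]{Pop15} conjectured that the first implies the second and, more precisely, that on a $\ddb$-manifold every Gauduchon class in $H_A^{n-1,n-1}(X)$ comes from a balanced metric. Manifolds in Fujiki's class $\mathcal C$ are balanced \cite{AB95}, and general Clemens manifolds have both properties \cite{FLY12,Fri19}. On K\"ahler manifolds the precise form amounts to the duality of the pseudoeffective and movable cones, recently proved by Tosatti \cite{Tos26}.

S. Yang and X. Yang \cite{YY20} discussed this conjecture together with the bimeromorphic invariance of the $\ddb$-Lemma, which they proved for threefolds by means of a Bott-Chern blow-up formula. Liu-Rao \cite{LR26} have since shown that the invariance fails in every dimension $\geq 4$. The existence of a balanced metric, however, is a bimeromorphic invariant \cite{AB95}. One is therefore led to look for a bimeromorphically invariant part of the $\ddb$-Lemma that could be responsible for it.

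There is an obvious candidate. Say that $X$ satisfies the \emph{$\ddb$-Lemma in degree $k$} if all the natural maps
\begin{equation}\label{maps}
H^{p,q}_{BC}\to H^{p,q}_{\db}\to H^{p,q}_A\quad(p+q=k),\qquad
\bigoplus_{p+q=k}H^{p,q}_{BC}\to H^k_{dR}\to\bigoplus_{p+q=k}H^{p,q}_A
\end{equation}
are isomorphisms. For $k\leq2$ and $k\geq2n-2$ this is a bimeromorphic invariant, by the blow-up formulae \cite{YY20,Ste21} and weak factorization. These degrees contain the form $\omega^{n-1}$ and its differential. They also contain the obstruction: by Michelsohn \cite{Mic82}, $X$ is not balanced exactly when it carries a nonzero positive current of the form $(d\alpha)^{1,1}$.

\begin{prob}\label{problem}
Is a compact complex manifold balanced if it satisfies the $\ddb$-Lemma in degrees $\leq2$ and $\geq2n-2$?
\end{prob}

The answer is positive for surfaces \cite{Buc99,Lam99}. It is also positive for manifolds with a pluriclosed metric, by Ren-Tang \cite{RT26} in dimension three and by the solution of the Streets-Tian conjecture due to Chen-Zheng \cite{CZ26} in general. The same degrees suffice for the stability of balanced metrics under small deformations \cite{AU17}. On the negative side, Popovici-Ugarte \cite{PU18} found non-balanced nilmanifolds satisfying the weaker condition $b_1=2h^{0,1}$. Our main result answers Problem \ref{problem} negatively.

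\begin{thm}\label{main}
For every $n\geq24$ there is a compact connected complex manifold $X$ of dimension $n$ such that:
\begin{itemize}
\item[(i)] $X$ satisfies the $\ddb$-Lemma in all degrees $\leq2$ and $\geq2n-2$, and
$h^{1,0}=h^{0,1}=h^{2,0}=h^{0,2}=0$;
\item[(ii)] $X$ admits no balanced metric.
\end{itemize}
\end{thm}

In particular, the non-K\"ahlerness degrees $\Delta^1(X)$ and $\Delta^2(X)$ of Angella-Tomassini \cite{AT13} vanish. Since a positive $\ddb$-exact $(1,1)$-current is zero, we also obtain the following.

\begin{cor}
On these manifolds every Gauduchon class contains a closed form, but none contains a closed positive definite form. The zero class of $H^{1,1}_A(X)$ contains nonzero positive currents, and none of them is closed.
\end{cor}

Theorem \ref{main} falls short of disproving Popovici's conjecture, since our examples have $h^{3,0}=0\neq h^{0,3}$. It shows that a proof of the conjecture would have to use the $\ddb$-Lemma in some degree between $3$ and $2n-3$.

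The idea is as follows. On a torus bundle over an affine manifold, a $1$-form $S$ on the base with nonnegative symmetrized derivative produces a positive current $(d\alpha)^{1,1}$. On an Inoue surface, for example, $S=-d\log y$. There $S$ is closed, and its cohomology class violates the $\ddb$-Lemma in degree one. We construct a base with $H^1=H^2=0$ on which $S$ is closed except in a thin layer, where it passes from one closed form to another.

Several ingredients are borrowed. The toroidal groups attached to number fields are those of Inoue and Oeljeklaus-Toma \cite{OT05}. Toric partial compactifications were used to construct non-K\"ahler manifolds by Sankaran \cite{San89} and Battisti-Oeljeklaus \cite{BO15}. One piece of the base is modelled on the neighbourhood of a flat torus in Benoist's convex projective Coxeter orbifolds \cite{Ben06}. The other is a real version of the moment-angle construction \cite{BM06}.

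Section \ref{prelim} collects the cohomological and arithmetic preliminaries. We construct $X$ in Section \ref{construction} and compute its cohomology in Section \ref{cohomology}. Section \ref{nonbalanced} shows that it is not balanced, and Section \ref{remark} discusses what remains of the conjecture.

\section{Preliminaries}\label{prelim}

\subsection{The $\ddb$-Lemma in low degrees}
Recall that
$$H_{BC}=\frac{\ker\partial\cap\ker\db}{\operatorname{im}\ddb},\qquad H_A=\frac{\ker\ddb}{\operatorname{im}\partial+\operatorname{im}\db}.$$
Both can be computed with currents, and $H^{p,q}_{BC}$ is dual to $H_A^{n-p,n-q}$ (cf. \cite{Sch07}).

\begin{lem}\label{criterion}
Suppose that a compact connected complex manifold $X$ satisfies
\begin{equation}\label{star}
h^{1,0}=h^{2,0}=h^{3,0}=h^{0,1}=h^{0,2}=0,\qquad H^{1,1}_{BC}\to H^{1,1}_A\ \text{is surjective}.
\end{equation}
Then the $\ddb$-Lemma holds in degrees $\leq2$ and $\geq2n-2$.
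\end{lem}

\begin{proof}
Degree $0$ follows from the maximum principle. Let $\zeta$ be a $(p,0)$-form with $\ddb\zeta=0$, where $p=1$ or $2$. Then $\partial\zeta$ is holomorphic, hence zero, and $\zeta$ is $\partial$-exact because $h^{0,p}=0$. Thus all groups of bidegree $(p,0)$ and $(0,p)$ vanish, and so does $H^1_{dR}$.

If a $(1,1)$-form $\db\zeta+\partial\bar\zeta'$ is closed, then $\ddb\zeta=\ddb\zeta'=0$. So $\zeta$ and $\zeta'$ are $\partial$-exact and the form is $\ddb$-exact. Hence $H^{1,1}_{BC}\to H^{1,1}_A$ is bijective. A $\db$-closed $(1,1)$-form can be written as a closed form plus $\db\zeta+\partial\bar\zeta'$, and then $\ddb\zeta'=0$. Hence $H^{1,1}_{BC}\to H^{1,1}_{\db}$ is surjective. The $(2,0)$-part of a closed $2$-form is $\partial$-exact and its $(0,2)$-part is $\db$-exact. Hence $H^{1,1}_{BC}\to H^2_{dR}$ is surjective. So all maps \eqref{maps} are bijective for $k\leq2$, and the remaining degrees follow by duality.
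\end{proof}

\subsection{A quintic field}
The polynomial $x^5-x-1$ has Galois group $\mathfrak S_5$ (cf. \cite{Osa87}) and a single real root $\mu$, with $1<\mu<1.17$. Let $\mu_1,\dots,\mu_5$ be its roots and put $\mathfrak o=\Z[\mu]$. As $\mu(\mu^4-1)=1$, both $\mu$ and $\mu-1$ are units of $\mathfrak o$. Thus
$$\epsilon:=\mu+\mu^{-1}-2=(\mu-1)^2/\mu$$
is a unit, and $0<\epsilon<1/40$.

\begin{lem}\label{roots}
A product of one, two or three numbers $\mu_j^w$ with $w\in\{3,-1,-9\}$ is not a root of unity.
\end{lem}

\begin{proof}
No sum of one, two or three such exponents is zero. So the product is $\prod\mu_j^{e_j}$ with some $e_j\neq0$ and some $e_l=0$. If it were a root of unity, applying the transposition $(j\,l)$ would show that $|\mu_j|=|\mu_l|$, and that the same holds for all Galois conjugates of this pair. All five roots would then have modulus $1$, which is false.
\end{proof}

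\subsection{A toroidal group}
Put $\Lambda=\mathfrak o^8\subset\R^8$, $F=\C^{16}$ and $E=\C^8\oplus F$. The real embedding of $\mathfrak o$ and two non-conjugate complex ones realize $\Lambda$ as a lattice in $\R^8\oplus F$. The group $\GL$ acts holomorphically on $\G=E/\Lambda$, and
$$\rho:\G\to\R^8,\qquad \rho(\zeta,f)=\operatorname{Im}\zeta$$
is an equivariant bundle of compact tori. Note that $\dim_\C\G=24$.

A cone $\sigma\subset\R^8$ is \emph{regular} if it is spanned by $\R$-linearly independent vectors $\lambda_1,\dots,\lambda_k\in\Lambda$ which are part of a $\Z$-basis of $\Lambda$. Viewed in $E$, these vectors define a subgroup $(\C^*)^k\subset\G$. We set $\G_\sigma=\G\times_{(\C^*)^k}\C^k$.

Suppose $k=8$. Write the points of $E$ as $\sum w_i\lambda_i+f$ with $f\in F$, and put $z_i=e^{2\pi\ii w_i}$. Elements of $\Lambda$ have real coordinates $w_i$, and their $f$-coordinates form a lattice in $F$. Thus $\G_\sigma$ is the total space of a sum of eight unitary flat line bundles over a compact complex torus, with fibre coordinates $z_i$. The space $E^*$ frames its logarithmic cotangent bundle along $\{z_1\cdots z_8=0\}$. Moreover
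\begin{equation}\label{rho}
\rho=-\frac1{2\pi}\sum_i\log|z_i|\,\lambda_i,
\end{equation}
so $\rho$ extends to a proper map from $\G_\sigma$ to $\sum(-\infty,+\infty]\lambda_i$. The next lemma is a variant of Vogt's computation for toroidal groups \cite{Vog83}.

\begin{lem}\label{direct}
The sheaf $R^b\rho_*\cO_{\G_\sigma}$ is constant with stalk $\bigwedge^b\bar F^*$. This identification is independent of $\sigma$ and compatible with $\GL$.
\end{lem}

\begin{proof}
The preimage of a product of intervals is a flat bundle over the torus whose fibre $P$ is a product of discs and annuli. As $P$ is Stein, the cohomology is computed by $(0,b)$-forms on the torus with values in $\cO(P)$. Expand their coefficients in the functions $z^me^{2\pi\ii\xi(f)}$. Here $m\in\Z^8$, and $\xi$ is a real linear form on $F$ such that $\xi(f(\lambda))+m\cdot w(\lambda)\in\Z$ for all $\lambda\in\Lambda$.

On such a term $\db$ is the exterior product with $2\pi\ii\xi^{0,1}$. For $\xi\neq0$ it has a contracting homotopy of norm $O(|\xi|^{-1})$. If $m_i\neq0$, take $\lambda=\mu\lambda_i$. Liouville's inequality gives
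$$|\xi|\geq c\operatorname{dist}(m_i\mu,\Z)\geq c'|m|^{-4}.$$
If $m=0$, then $\xi$ runs through a lattice. A polynomial loss does not affect the convergence of Laurent series on the open set $P$, so the homotopies can be summed. Only the term $(m,\xi)=(0,0)$ survives. It is obtained by restricting a form to the orbits of $F$ and averaging over a fibre of $\rho$, which proves the last assertion.
\end{proof}

\section{Construction of the manifold}\label{construction}

Write $x=(y_1,\dots,y_4,u_1,\dots,u_4)\in\R^8$. Regard $\R^8$ as the part $\{t>0\}$ of the hemisphere
$$\mathbb S=\{(x,t)\neq0:\ t\geq0\}/\R_{>0},$$
on which $\GL$ acts through $x$. The group $\mathfrak S_4$ permutes the $y_i$ and the $u_i$ simultaneously. The lattice $A=\{a\in\Z^4:\sum a_i=0\}$ and the vector space $A_\R$ act by
$$y_i\mapsto\mu^{3a_i}y_i,\qquad u_i\mapsto\mu^{-a_i}u_i.$$
Put $\T=A_\R/A$ and $\delta=(1,1,1,-3)\in A$. The element $\delta$ multiplies $y_1,y_2,y_3,u_4$ by the same factor $\mu^3$, and its other eigenvalues are $\mu^{-1}$ and $\mu^{-9}$.

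We define two regions in the part of $\mathbb S$ where all nine coordinates are nonnegative. They share the face
$$\mathcal N=\{u_4=0,\ \ y_1y_2y_3>0,\ \ (y_4,u_1,u_2,u_3,t)\neq0\}.$$
The first region also has the face
$$\mathcal N'=\{y_1=0,\ \ y_3u_2u_4>0,\ \ (y_2,y_4,u_1,u_3,t)\neq0\}.$$
The face $\mathcal N$ is invariant under $\mathfrak S_3$, and $\mathcal N'$ is invariant under the transposition $(2\,4)$.

\subsection{The cap}
Put $U_j=u_j/3$ and $T=t/4$. Let $\Pi\subset[0,\infty)^9$ be the polytope
\begin{equation}\label{poly}
y_i+\sum_{j\neq i}U_j+T=b_i\quad(1\leq i\leq4),\qquad b=(4,3,8,2).
\end{equation}
Let $\mathcal C\subset\mathbb S$ be the union of the $A_\R$-translates of the image of $\Pi$.

\begin{lem}\label{cap}
The set $\mathcal C$ is open in the nonnegative part of $\mathbb S$, and $A_\R\times\Pi\to\mathcal C$ is a homeomorphism. We have $y_3>0$ on $\mathcal C$. Moreover $\mathcal C\cap\{u_4=0\}=\mathcal N$ and $\mathcal C\cap\{y_1=0\}=\mathcal N'$, and these correspond to two disjoint simplicial facets of $\Pi$.
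\end{lem}

\begin{proof}
Since $b_3>b_1+b_2$, we have $y_3>0$ on $\Pi$. The vector $(b_1,b_2,b_4)=(4,3,2)$ lies in no plane spanned by two vectors with entries $0$ and $1$. Indeed, its entries are nonzero and distinct, and none is the sum of the other two. Hence, at every point of $\Pi$, the columns of the system \eqref{poly} belonging to nonzero coordinates span $\R^4$.

Let $\theta\in\R^4$ act diagonally on $\R^9$ with these columns as weights:
$$y_i\mapsto e^{\theta_i}y_i,\qquad u_j\mapsto e^{\frac13\sum_{i\neq j}\theta_i}u_j,\qquad t\mapsto e^{\frac14\sum_i\theta_i}t.$$
This is the action of $A_\R\times\R_{>0}$. For $p\in[0,\infty)^9$, the critical points of the convex function $\theta\mapsto\sum_\nu(\theta p)_\nu-b\cdot\theta$ are the $\theta$ with $\theta p\in\Pi$. Suppose that $p$ has the same support as a point of $\Pi$. Then $b$ is interior to the cone spanned by the corresponding weights. So the function is proper with positive definite Hessian, and it has exactly one critical point. By the implicit function theorem, this critical point persists and varies continuously for nearby $p$. This proves the first assertion. It also shows that membership in $\mathcal C$ depends only on the support.

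On $\{u_4=0\}$ the fourth equation reads $y_4+U_1+U_2+U_3+T=2$, and the others determine $y_1,y_2,y_3>0$. On $\{y_1=0\}$ the equations with $i\neq3$ are equivalent to
$$U_2=1+y_2+U_1,\qquad U_4=2+y_4+U_1,\qquad y_2+y_4+2U_1+U_3+T=1.$$
These two simplices have exactly the supports that occur in $\mathcal N$ and $\mathcal N'$.
\end{proof}

The \emph{cap} is $C=\mathcal C/A\cong\T\times\Pi$. It has the faces $N=\mathcal N/A$ and $N'=\mathcal N'/A$.

\subsection{The lens}
Let $I=\{k\in\Z^3:k_1+k_2+k_3=1\}$. For $k\in I$ put
$$\ell_k=\mu^{k_1}y_1+\mu^{k_2}y_2+\mu^{k_3}y_3-u_4.$$
In the nonnegative part of $\mathbb S$ consider
$$\mathcal L=\{y_1y_2y_3>0,\ \ (y_4,u_1,u_2,u_3,t)\neq0,\ \ \ell_k\geq0\text{ for all }k\in I\}.$$
Forgetting $u_4$ makes $\mathcal L$ a bundle of compact intervals over its \emph{bottom} $\mathcal N$. Its top is the locally finite union of the \emph{walls} $\mathcal L\cap\{\ell_k=0\}$.

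Exactly two entries of $k\in I$ are congruent modulo $3$. The position $j\in\{1,2,3\}$ of the remaining entry is the \emph{colour} of $k$. For $a\in A$ we have $\ell_k\circ a=\mu^{-a_4}\ell_{k'}$ with $k'_i=k_i+3a_i+a_4$. Hence $A$ preserves $\mathcal L$ and acts transitively on the walls of each colour, with stabilizer $\Z\delta$. The group $\mathfrak S_3$ preserves $\mathcal L$ and permutes the colours. The \emph{lens} is $L=\mathcal L/A\cong N\times[0,1]$. It has three walls $W_1,W_2,W_3$, one of each colour.

Let $v_k\in\R^8$ have the coordinates $y_i=\mu^{-k_i}$ for $i\leq3$ and $u_4=3+\epsilon$, the others being zero. Then $\ell_k(v_k)=-\epsilon$. Since $\epsilon$ is a unit, the reflection
$$r_k(x)=x+2\epsilon^{-1}\ell_k(x)v_k$$
belongs to $\GL$.

\begin{lem}\label{walls}
On the wall of $k$, the numbers $Y_i=\mu^{k_i}y_i$ $(i\leq3)$ satisfy $Y_i\leq\mu Y_j$. If the walls of $k\neq k'$ meet, then their colours differ and $\ell_k(v_{k'})=0$. In particular, $r_k$ and $r_{k'}$ commute.
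\end{lem}

\begin{proof}
On this wall $0\leq\ell_{k-e_i+e_j}=(\mu-1)(Y_j-Y_i/\mu)$. Apply this to both $k$ and $k'$ at a common point. It follows that the entries of $k-k'$ differ by at most $2$. Their sum is zero, so $k-k'$ is a permutation of $(1,-1,0)$. Thus the colours differ, and $\ell_k(v_{k'})=\mu+\mu^{-1}+1-(3+\epsilon)=0$.
\end{proof}

\subsection{The base}
Let $\{0,g_1,g_2,g_3\}$ be the Klein four-group. We form a compact connected space $B$ in four steps.
\begin{itemize}
\item[(1)] Take a copy $L_g$ of the lens for each element $g$. Glue $L_g$ to $L_{g+g_j}$ by the identity of $W_j$. Call the result $\tilde R$.
\item[(2)] The cycle $\varsigma=(1\,2\,3)$ acts on $\tilde R$, permuting both the coordinates and the $g_j$. Put $R=\tilde R/\varsigma$. It has two bottoms: $N/\varsigma$, which comes from $L_0$, and $N$, which comes from $L_{g_3}$.
\item[(3)] Glue the cap $C$ to $R$ along the second bottom $N$.
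\item[(4)] Identify each point of the first bottom $N/\varsigma$ with its image under $(1\,2)$. Identify each point of $N'\subset C$ with its image under $(2\,4)$.
\end{itemize}

To obtain a chart at a point of $B$, lift the point to $\mathcal L$ or $\mathcal C$, and cross each face through it, other than $\{t=0\}$, by the following element of $\GL$:
\begin{itemize}
\item the reflection $r_k$ at the wall of $k$;
\item the sign change of $u_4$ at the face glued in (3);
\item $(1\,2)$ composed with the sign change of $u_4$ at the first bottom;
\item $(2\,4)$ composed with the sign change of $y_1$ at $\mathcal N'$;
\item the sign change of the vanishing coordinate at every other face.
\end{itemize}
By Lemmas \ref{cap} and \ref{walls}, the equations of the faces through the point are linearly independent. Each listed map changes the sign of its own equation and permutes the others. So the resulting sectors fill a neighbourhood in $\mathbb S$, and the identifications above make $B$ locally the quotient of this neighbourhood by a finite group. For instance, where three walls meet, the eight sectors are identified in pairs by $r_kr_{k'}r_{k''}$.

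Thus $B$ is an orbifold with boundary, modelled on $(\GL,\mathbb S)$. Its holonomy representation is injective on the local groups \cite[\S13.3]{Thu80}, and the congruence subgroup of level $3$ in $\GL$ is torsion-free. Therefore
$$B=M/H,$$
where $M$ is a compact connected $(\GL,\mathbb S)$-manifold and $H$ is a finite group of automorphisms. The boundary $\partial M$ is $\{t=0\}$, and the interior $M^\circ$ is an affine manifold with linear holonomy. All cohomology below has complex coefficients.

\begin{prop}\label{base}
We have $H^1(B)=H^2(B)=0$ and $H^3(B)\neq0$.
\end{prop}

\begin{proof}
The spaces $L,C,N,N'$ are all homotopy equivalent to $\T$, and permutations act on their cohomology through $A$. The map $[y_1:y_2:y_3]$ fibres $L$ over the $2$-torus $\T/\R\delta$. Let $e\in H^2(\T)$ be the pull-back of the fundamental class. As an alternating form on $A_\R$, it has kernel $\R\delta$.

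Decomposing under the four-group gives
$$H^q(\tilde R)=H^q(L)\oplus\bigoplus_{i<j}H^q(L,W_i\cup W_j).$$
The complement of $W_i\cup W_j$ in the top of $L$ is the preimage of an open convex polygon in the $2$-torus. It is the product of an open disc, a circle and a simplex. Hence $H^q(L,W_i\cup W_j)$ vanishes for $q\leq1$, and it maps isomorphically onto $\C e\subset H^2(L)$ for $q=2$. So $H^1(\tilde R)=H^1(\T)$. Restriction to the four lenses identifies $H^2(\tilde R)$ with the quadruples in $H^2(\T)^4$ whose entries are congruent modulo $\C e$.

The $\varsigma$-invariants in $H^1(\T)$ and $H^2(\T)$ are spanned by the linear form $a_4$ and by $e$, respectively. Consequently $H^1(R)=\C a_4$, and restriction to the two bottoms gives $H^2(R)=\C e\oplus\C e$.

A collar of the folded first bottom retracts onto $N/\mathfrak S_3$, and the folded cap retracts onto $N'/(2\,4)$. The Mayer-Vietoris sequence therefore takes the form
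$$\cdots\to H^q(B)\to H^q(R)\xrightarrow{\ \psi_q\ }
\frac{H^q(\T)^\varsigma}{H^q(\T)^{\mathfrak S_3}}\oplus\frac{H^q(\T)}{H^q(\T)^{(2\,4)}}\to H^{q+1}(B)\to\cdots.$$
The target of $\psi_q$ has dimension $0$, $0+1$, $1+2$ for $q=0,1,2$. The map $\psi_1$ is bijective because $(2\,4)$ does not fix $a_4$. The class $e$ changes sign under $(1\,2)$. It is not fixed by $(2\,4)$ either, since $(2\,4)$ moves the line $\R\delta$. So $\psi_2$ is injective with cokernel of dimension one, and the proposition follows.
\end{proof}

\begin{prop}\label{acyclic}
Let $V$ be a finite-dimensional complex representation of $\GL$ on which no eigenvalue of $\delta$ is a root of unity. Then the associated local system satisfies $H^\bullet(M,V)=0$ and $H^0(\partial M,V)=0$.
\end{prop}

\begin{proof}
The group $\R\delta$ preserves $\mathcal L$ and $\mathcal C$. It commutes with the $r_k$, with $\varsigma$ and with the sign changes. So it defines a circle action on the orbifolds $R$ and $C$, and on their faces involved in steps (3) and (4). A multiple of this action lifts to any finite cover, and the monodromy $\vartheta$ of $V$ along the orbits is then conjugate to a nonzero power of $\delta$. The automorphism $\vartheta$ of the local system acts trivially on cohomology, because the flow is a homotopy from it to the identity. Since $\vartheta-1$ is invertible, the cohomology of the cover vanishes.

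Cut $M$ along the preimages of the three faces in (3) and (4). The pieces are such covers. The cutting hypersurfaces are finitely covered by such covers, so their cohomology vanishes too. The Mayer-Vietoris sequence gives $H^\bullet(M,V)=0$. Finally, every point of $\partial M$ lies on one of the closed orbits, so a flat section on $\partial M$ is zero.
\end{proof}

\subsection{Toroidal compactification}
Glue the sets $\rho^{-1}(U)\subset\G$, for affine charts $U$ of $M^\circ$, by the transition maps in $\GL$. This gives a complex manifold $Y^\circ$ with an $H$-action and a proper map $\rho:Y^\circ\to M^\circ$. Outside a compact set, $M^\circ$ is the cone over $\partial M$.

This cone has a finite $H$-invariant simplicial decomposition into small regular cones. To see this, straighten a fine smooth triangulation of $\partial M$ in the projective charts (cf. \cite{Whi40}). Move its vertices slightly so that they become directions of vectors in the dense subgroup $\Lambda\subset\R^8$. Intersect the $H$-translates of this triangulation. Subdivide the resulting convex cells barycentrically and equivariantly, using in each cell a vector of $\Lambda$ fixed by its stabilizer. An element of $H$ that preserves a cone now fixes it pointwise. A cone spanned by $\lambda_1,\dots,\lambda_k\in\Lambda$, with the generators chosen equivariantly, carries the lattice $\Lambda\cap\sum\mathbb Q\lambda_i$. The usual regular refinement \cite{KKMS73} can then be carried out on $H$-orbits of cones.

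For each maximal cone $\sigma$, glue to $Y^\circ$ a neighbourhood of the divisor $\G_\sigma\setminus\G$. As for toric varieties, two such charts are identified along the chart of the common face. By \eqref{rho}, the resulting complex manifold $Y$ has a proper map $\rho:Y\to\hat M$. Here $\hat M$ is obtained from $M^\circ$ by allowing the coordinates in each cone to take the value $+\infty$. It is a compact manifold with corners whose interior is $M^\circ$.

Thus $Y$ is a compact complex manifold of dimension $24$ with an $H$-action, and $D=Y\setminus Y^\circ$ is a simple normal crossing divisor. Its components $D_\lambda$ correspond to the generators $\lambda$ of the rays. The open stratum of $D_\lambda$ is $E/(\Lambda+\C\lambda)$.

We define $X$ to be a resolution of singularities of $Y/H$. By Hironaka's theorem, there is a composition $\nu:Z\to Y$ of blow-ups with smooth centers such that $Y\dashrightarrow X$ lifts to a generically finite holomorphic map $\phi:Z\to X$. We may assume that the union $D_Z$ of $\nu^{-1}(D)$ and the exceptional locus has normal crossings.

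\section{The $\ddb$-Lemma in low degrees}\label{cohomology}

\begin{lem}\label{log}
For $q\leq3$ there is an $H$-equivariant isomorphism $H^q(Y,\cO_Y)\cong H^q(M)$. For $p\geq1$ and $p+q\leq3$ we have $H^q(Y,\Omega_Y^p(\log D))=0$.
\end{lem}

\begin{proof}
The sheaf $\Omega^p_Y(\log D)$ is the tensor product of $\cO_Y$ with the pull-back of the local system $\bigwedge^pE^*$. By Lemma \ref{direct}, its Leray spectral sequence has the terms
$$H^a\Bigl(M,\ \textstyle\bigwedge^pE^*\otimes\bigwedge^b\bar F^*\Bigr).$$
The eigenvalues of $\delta^{-1}$ on these coefficients are products of $p+b$ numbers $\mu_j^w$ with $w\in\{3,-1,-9\}$. By Lemma \ref{roots} and Proposition \ref{acyclic}, the terms with $1\leq p+b\leq3$ vanish.
\end{proof}

Now $H^q(M)^H=H^q(B)$, and the logarithmic de Rham complex computes the cohomology of $Y^\circ$. Proposition \ref{base} therefore gives
\begin{equation}\label{inv}
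H^1(Y,\cO_Y)^H=H^2(Y,\cO_Y)^H=0,\qquad H^2(Y^\circ)^H=0.
\end{equation}

\begin{lem}\label{closed}
Every $H$-invariant real $(1,1)$-form $\tau$ on $Y$ with $\ddb\tau=0$ is Aeppli cohomologous to a closed form.
\end{lem}

\begin{proof}
By Lemma \ref{log}, there is a unique smooth section $\eta$ of $\Omega^2_Y(\log D)$ with $\db\eta=\partial\tau$. By uniqueness it is $H$-invariant. Locally it is the sum of a smooth form and a holomorphic logarithmic form. Hence $\partial\eta$ is a holomorphic logarithmic $3$-form, and so it vanishes. Thus $\tau-\eta-\bar\eta$ is closed on $Y^\circ$, and it is exact there by \eqref{inv}.

We claim that $\eta$ has no poles. Its residue $\varphi_\lambda$ along $D_\lambda$ is a holomorphic section of the logarithmic cotangent bundle of $D_\lambda$. This bundle is trivial, so $\varphi_\lambda$ is a linear form on $E/\C\lambda$. Integrate the exact form $\tau-\eta-\bar\eta$ over a shrinking tube around the loop defined by $\lambda'\in\Lambda$ in the open stratum of $D_\lambda$. In the limit we get $\operatorname{Re}(2\pi\ii\varphi_\lambda(\lambda'))=0$. So $\varphi_\lambda$ is real on $\R^8\oplus F$. It therefore vanishes on $F$ and is given by a real linear form on $\R^8$.

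Let $\sigma$ be a maximal cone with generators $\lambda_i$. Double residues are skew-symmetric, so $\varphi_{\lambda_i}(\lambda_j)=-\varphi_{\lambda_j}(\lambda_i)$. Hence there is a unique alternating form $\beta_\sigma$ on $\R^8$ with $\beta_\sigma(\lambda_i,\cdot)=\varphi_{\lambda_i}$. If $\sigma$ and $\sigma'$ share a facet, then $\beta_\sigma-\beta_{\sigma'}$ has a kernel of dimension at least $7$, so it is zero. The $\beta_\sigma$ thus define a flat section of $\bigwedge^2(\R^8)^*$ over $\partial M$. This section vanishes by Lemma \ref{roots} and Proposition \ref{acyclic}, which proves the claim.

So $\eta$ is a smooth, invariant, $\partial$-closed $(2,0)$-form on $Y$. By \eqref{inv} we can write $\eta=\partial\zeta$. Then $\tau+\db\zeta+\partial\bar\zeta$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $\mathrm{(i)}$]
We verify \eqref{star}. Quotient singularities are rational, so $H^q(X,\cO_X)=H^q(Y,\cO_Y)^H$. This vanishes for $q=1,2$. Holomorphic forms on $X$ pull back injectively to $Y$, so $h^{p,0}(X)=0$ for $p=1,2,3$ by Lemma \ref{log}.

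Let $c\in H^{1,1}_A(X)$ be real. The class $\nu_*\phi^*c$ is $H$-invariant, so it has a closed representative by Lemma \ref{closed}. Dualizing the Bott-Chern blow-up formula \cite{YY20,Ste21} in bidegree $(23,23)$ shows that $H^{1,1}_A(Z)$ is the direct sum of $\nu^*H^{1,1}_A(Y)$ and the span of the exceptional divisors. Hence $\phi^*c$ has a closed representative, and so does $\phi_*\phi^*c=(\deg\phi)c$. Lemma \ref{criterion} now applies to $X$.

For $n>24$ we take $X\times\C\mathrm P^{n-24}$. It satisfies \eqref{star} by the projective bundle formula \cite{Ste21}.
\end{proof}

\section{Non-existence of balanced metrics}\label{nonbalanced}

A locally bounded $1$-form $S=\sum S_a\,dx_a$ on an affine manifold is \emph{monotone} if the distributional derivatives $\partial_aS_b+\partial_bS_a$ form a positive semidefinite matrix of measures.

On the affine part $\{t=1\}$ of $\mathcal L$ put
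$$G=3(\mu y_1y_2y_3)^{1/3},\qquad s=\log(u_4/G).$$
The function $s$ is invariant under $A$ and $\mathfrak S_3$. On a wall, $e^s$ is the ratio of the arithmetic mean to the geometric mean of $Y_1,Y_2,Y_3$. Comparing with the harmonic mean and using Lemma \ref{walls}, we get there
$$1\leq e^s\leq\frac19\sum_iY_i\sum_iY_i^{-1}=1+\frac19\sum_{i<j}\Bigl(\frac{Y_i}{Y_j}+\frac{Y_j}{Y_i}-2\Bigr)\leq1+\frac\epsilon3.$$
So $s\geq0$ on the walls, and $s<1/120$ on all of $\mathcal L$. For $s<1/120$ define
$$
\beta(s)=\begin{cases}0,&s<-\frac1{80},\\[2pt] \bigl(\frac1{40}-2s\bigr)^{-1},&s\geq-\frac1{80},\end{cases}
\qquad
\gamma(s)=\begin{cases}1,&s\leq-\frac1{80},\\ -80s,&-\frac1{80}\leq s\leq0,\\ 0,&s\geq0.\end{cases}
$$
For $s>-1/80$ we have $\beta'=2\beta^2$ and $20\leq\beta\leq120$. Now set
\begin{equation}\label{S}
S=\begin{cases}
-d\log G+\beta(s)\,ds&\text{on }L_0,\\
-d\log G-\gamma(s)\,d\log(y_j/G)+\beta(s)\,ds&\text{on }L_{g_j},\\
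-d\log y_3&\text{on }C.
\end{cases}
\end{equation}

These formulae are compatible with $A$ and $\varsigma$. Near the bottom of $L_{g_3}$ the form equals $-d\log y_3$, as on the cap, and this form is fixed by $(2\,4)$. Near the bottom of $L_0$ it equals $-d\log G$, which is fixed by $(1\,2)$. Near a coordinate face, $S$ does not involve the coordinate whose sign is changed. So \eqref{S} defines an $H$-invariant piecewise smooth form on $M^\circ$. It is continuous except along the walls and along $\{s=-1/80\}$. Its coefficients are homogeneous of degree $-1$, and near each point of $\partial M$ they satisfy
\begin{equation}\label{decay}
S_a(x)=O(|x|^{-1}).
\end{equation}

\begin{prop}\label{monotone}
The form $S$ is monotone.
\end{prop}

\begin{proof}
We treat the smooth part and the jumps separately.

\smallskip\noindent\textbf{The smooth part.}
We must show that $S(\dot x)$ is nondecreasing along every affinely parametrized line. This is clear on the cap and on $\{s<-1/80\}$, where $S$ is the differential of a convex function. Consider the rest of $L_{g_j}$; for $L_0$ take $\gamma=0$ in what follows.

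Write $\dot y_i/y_i=m+\xi_i$ for $i\leq3$, with $\xi_1+\xi_2+\xi_3=0$. Then $\dot u_4/u_4=m+\dot s$, and hence
$$\ddot s=-\dot s^2-2m\dot s+\tfrac13\textstyle\sum_i\xi_i^2\ \geq\ -\dot s^2-2m\dot s+\tfrac12\xi_j^2.$$
We have $S=-\sum c_i\,d\log y_i+\beta\,ds$, where $c_i=(1-\gamma)/3$ for $i\neq j$ and $c_j=(1+2\gamma)/3$. The $c_i$ are nonnegative with sum $1$. So $\sum c_i(m+\xi_i)^2\geq h^2$, where $h=m+\gamma\xi_j$. Therefore the derivative of $S(\dot x)$ is
\begin{align*}
&\sum_ic_i(m+\xi_i)^2-\gamma'\xi_j\dot s+2\beta^2\dot s^2+\beta\ddot s\\
&\qquad\geq(h-\beta\dot s)^2+\Bigl[\tfrac12\beta\xi_j^2+(2\beta\gamma-\gamma')\xi_j\dot s+(\beta^2-\beta)\dot s^2\Bigr].
\end{align*}
Since $\beta\geq20$, we have $0\leq2\beta\gamma-\gamma'\leq2\beta+80\leq6\beta$ and $(6\beta)^2\leq2\beta(\beta^2-\beta)$. So the bracket is nonnegative.

\smallskip\noindent\textbf{The jumps.}
We must show that, on crossing a hypersurface $\{\ell=0\}$ in the direction of increasing $\ell$, the form $S$ jumps by a nonnegative multiple of $d\ell$. Along $\{s=-1/80\}$ the jump is $20\,ds$.

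On the wall of $k$ we have $\gamma=0$, so the formulae \eqref{S} on the two adjacent lenses have the same boundary value $S$. In the chart, the boundary value from the side $\{\ell_k<0\}$ is thus $r_k^*S$. The jump is
$$S-r_k^*S=-2\epsilon^{-1}S(v_k)\,d\ell_k.$$
Put $m_k=(d\log G)(v_k)=\frac13\sum Y_i^{-1}$. Since $u_4=\sum Y_i$, we have $m_k\geq3/u_4$. As $\beta\epsilon<120/40=3$, we obtain
$$S(v_k)=-m_k+\beta\Bigl(\frac{3+\epsilon}{u_4}-m_k\Bigr)\leq\frac{\beta\epsilon-3}{u_4}<0.$$
Finally, the derivative of a bounded piecewise smooth form does not charge strata of codimension two or more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $\mathrm{(ii)}$]
In the coordinates $(\zeta,f)$ of $E$, where $x=\operatorname{Im}\zeta$, put
$$\alpha=-\sum_aS_a(x)\,d\operatorname{Re}\zeta_a.$$
The transition maps act on $\zeta$ by real matrices, so $\alpha$ is a well-defined real $1$-form on $Y^\circ$. If a tangent vector $v$ has $\zeta$-component $p+\ii q$, then
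$$d\alpha(v,\ii v)=\sum_{a,b}\partial_bS_a\,(p_ap_b+q_aq_b).$$
By Proposition \ref{monotone}, $(d\alpha)^{1,1}$ is a positive current on $Y^\circ$. Over the interior of the cap it is a nonzero smooth form.

Near a point of $D$ where $z_1,\dots,z_k$ vanish, $\alpha$ is a linear combination of the forms $d\arg z_i$. By \eqref{rho} and \eqref{decay}, its coefficients are $O(1/|\log|z_1\cdots z_k||)$. Each $z_i\circ\nu$ is locally a monomial times a unit, and $|z|^{-2}(\log|z|)^{-2}$ is integrable near $0\in\C$. Hence $\nu^*\alpha$ is square integrable on $Z$.

Let $\mathfrak s$ be a defining section of $D_Z$, with Hermitian norm $|\mathfrak s|<1/e$. Choose a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\chi_l=\chi(\log\log|\mathfrak s|^{-1}-l)$. These functions have compact support in $Z\setminus D_Z$ and increase to $1$ there. The same integrability gives $\|d\chi_l\|_{L^2}\to0$.

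Suppose that $\omega$ is a balanced metric on $X$. The form $\Psi=\phi^*\omega^{23}$ is smooth, closed and semipositive on $Z$. It is positive definite on a dense open set. Thus there is $c>0$ such that, for all large $l$,
$$c\leq\int_Z\chi_l\,d(\nu^*\alpha)\wedge\Psi=-\int_Zd\chi_l\wedge\nu^*\alpha\wedge\Psi.$$
The right-hand side tends to zero by the Cauchy-Schwarz inequality, a contradiction. So $X$ is not balanced. Neither is $X\times\C\mathrm P^{n-24}$, since integration along the fibres would give a balanced metric on $X$ \cite{Mic82}.
\end{proof}

\section{Concluding remark}\label{remark}

By Proposition \ref{base} and Lemma \ref{log}, we have $h^{0,3}(X)=b_3(B)\neq0$, whereas $h^{3,0}(X)=0$. So $X$ is not a $\ddb$-manifold. Rearranging the same pieces cannot remove the odd cohomology of the base. They carry locally free circle actions, so the base has Euler characteristic zero. It might be possible to push this cohomology into higher degrees.

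\begin{prob}
Is there, for every $k$, a non-balanced compact complex manifold satisfying the $\ddb$-Lemma in all degrees $\leq k$?
\end{prob}

We have not tried to minimize the dimension. For threefolds, the hypothesis of Problem \ref{problem} leaves out only the middle degree, and our construction says nothing about this case.

\begin{prob}
Is every compact complex threefold that satisfies the $\ddb$-Lemma in degrees $\leq2$ balanced?
\end{prob}

\end{document}
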